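\documentclass{amsart}
\usepackage{amssymb}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cg}{\mathfrak{g}}
\newcommand{\ca}{\mathfrak{a}}
\newcommand{\cn}{\mathfrak{n}}
\newcommand{\ct}{\mathfrak{t}}
\newcommand{\cm}{\mathfrak{m}}
\newcommand{\cl}{\mathfrak{l}}
\newcommand{\cu}{\mathfrak{u}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\extd}{\mathrm{d}}
\newcommand{\tens}{\otimes}
\newcommand{\Ad}{\mathrm{Ad}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\tr}{\mathrm{tr}}
\newcommand{\ra}{\triangleleft}
\newcommand{\la}{\triangleright}

\begin{document}

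\title[Exterior algebras on compact quantum groups]{Exterior algebras of classical dimension on compact quantum groups and pre-Lie algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that the standard quantisation of a compact simple Lie group $G$ admits a left-covariant $*$-differential exterior algebra deforming the de Rham algebra if and only if $G$ has type $A$, $C$ or $D$. A first order $*$-calculus of classical dimension exists for every $G$, to all orders in the deformation. The obstruction in higher degree is semiclassical. On any Poisson-Lie group, the preconnection that Majid and Tao attach to a pre-Lie structure on $\cg^*$ extends to all forms exactly when the Poisson structure of $G^*$ is at most quadratic in the associated affine coordinates. We prove that no such pre-Lie structure exists in the exceptional types or in type $B_\ell$, $\ell\ge3$.
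\end{abstract}

\maketitle

\section{Introduction}

To lowest order a quantum group is a Poisson-Lie group \cite{Dri}, and a differential structure on it is a flat Poisson-compatible preconnection \cite{BM,Haw}. On the standard quantum groups $\C_q[G]$ no such structure of classical dimension is bicovariant \cite{BM}. Majid and Tao \cite[Corollary 4.2]{MT} proved that a left-covariant one exists on a connected simply connected Poisson-Lie group if and only if $\cg^*$ admits a pre-Lie structure. They proposed this as a route to a calculus of classical dimension on every $\C_q[G]$, which they left as an open problem. Their criterion concerns only $1$-forms and only the lowest order of the deformation.

This paper treats forms of all degrees, to all orders, on the standard compact quantum groups. We call a pre-Lie structure \emph{metaflat} if its preconnection extends to a differential graded Poisson bracket on all forms. The other terms are defined in Section 2.

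\begin{theorem}\label{main}
Let $G$ be a compact simply connected simple Lie group with its standard Poisson-Lie structure, and let $\C_h[G]$ be its Drinfeld--Jimbo quantisation.
\begin{enumerate}
\item $\C_h[G]$ has a left-covariant first order $*$-calculus deforming $\Omega^1(G)$.
\item The following are equivalent:
\begin{enumerate}
\item $\C_h[G]$ has a left-covariant $*$-differential exterior algebra deforming $\Omega(G)$;
\item $\cg^*$ admits a metaflat pre-Lie structure;
\item $G$ has type $A_\ell$, $C_\ell$ or $D_\ell$ (this includes $B_2=C_2$).
\end{enumerate}
\end{enumerate}
\end{theorem}

Thus the problem has a positive answer for $1$-forms and, in general, a negative one for exterior algebras. The constructions specialise to all but finitely many $q>0$. The non-existence statement assumes no right covariance, not even under the maximal torus. It does use the $*$-structure and the classical limit, and we make no claim about calculi lacking either.

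The prototype is Woronowicz's 3D calculus on $\C_q[SU_2]$ \cite{Wor}. Schm\"udgen and Sch\"uler \cite{SS1,SS2} found left-covariant calculi on $SL_q(N)$ of classical dimension in all degrees, so existence in type $A$ is essentially theirs. Schm\"udgen \cite[Section 7]{Sch} obtained first order calculi of classical dimension on the orthogonal and symplectic quantum groups. More recently, \'O Buachalla and Somberg \cite{OS} built a Dolbeault complex in type $A$ from Lusztig's root vectors. Carotenuto, Hohlweg and Papi \cite{CHP} determined when these root vectors span a quantum tangent space, and found that they never do in types $G_2,F_4,E_8$. To our knowledge, part (1) in the exceptional types, the exterior algebras in the series $C$ and $D$, and the non-existence statement are new.

Section 3 extends the criterion of \cite{MT} to higher forms on an arbitrary Poisson-Lie group (Theorem~\ref{quad}). The obstruction involved is Hawkins' metacurvature \cite{Haw}, and the result is a Poisson-Lie counterpart of his theorem that a symplectic structure is metaflat exactly when its bivector is quadratic in flat coordinates. The metacurvature of metric connections on Poisson-Lie groups was studied in \cite{BB}. Section 4 contains the constructions. In Section 5 we show that a metaflat structure forces the positive roots to have very small coordinates with respect to a certain simplex. Section 6 shows that this is untenable outside types $A,C,D$.

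\section{Preliminaries}

\subsection{Deformation of exterior algebras}
Let $G$ be as in Theorem~\ref{main}, of dimension $n$ and rank $\ell$. Let $U_h=U_h(\cg_\C)$ be the Drinfeld--Jimbo algebra over $\C[[h]]$, with $q=e^h$ and $h^*=h$. We use the conventions of \cite{KS}:
\[\Delta E_i=E_i\tens K_i+1\tens E_i,\quad \Delta F_i=F_i\tens1+K_i^{-1}\tens F_i,\quad E_i^*=K_iF_i .\]
Here $K_i=K_{\alpha_i}$, and $K_\lambda=K_\lambda^*$ acts on the weight $\mu$ by $q^{(\lambda,\mu)}$. The Hopf $*$-algebra $\C_h[G]$ is spanned by the matrix coefficients of the $U_h$-modules that are free of finite rank.

A left-covariant $*$-differential exterior algebra has the form $\C_h[G]\tens\Lambda$, where $\Lambda$ is the algebra of left-invariant forms. It \emph{deforms} $\Omega(G)$ if $\Lambda$ is free over $\C[[h]]$ and the reduction modulo $h$ is the algebra of regular complex forms on $G$. Then $\Lambda^p$ has rank $\binom np$. First order calculi deforming $\Omega^1(G)$ are defined in the same way.

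The graded commutator of such a deformation, divided by $ih$, reduces to a real graded Poisson bracket of degree zero on forms, of which $\extd$ is a derivation \cite[Section 2]{Haw}. Identify $\cg^*$ with the left-invariant $1$-forms, and let $x^i$ be a basis dual to left-invariant vector fields $\partial_i$. Left covariance gives
\begin{equation}\label{precon}
\{f,y\}=(\partial_if)\,x^i\circ y,\qquad y\in\cg^*,
\end{equation}
for a product $\circ$ on $\cg^*$. On any Poisson-Lie group, (\ref{precon}) is a flat Poisson-compatible preconnection exactly when $\circ$ is a \emph{pre-Lie structure} \cite[Section 4]{MT}, meaning that
\[x\circ y-y\circ x=[x,y],\qquad [x,y]\circ z=x\circ(y\circ z)-y\circ(x\circ z).\]

By \cite[Section 2]{Haw}, such a preconnection extends uniquely to a bracket on forms that obeys all the axioms except possibly the Jacobi identity. The Jacobiator of a function and two $1$-forms is a tensor, the \emph{metacurvature}, and the full Jacobi identity holds if and only if this tensor vanishes. In that case $\circ$ is \emph{metaflat}. In particular (a) implies (b) in Theorem~\ref{main}.

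\subsection{The dual Poisson-Lie group}
For any Poisson-Lie group $G$, the map $\extd:\cg^*\to\wedge^2\cg^*$ is a Lie algebra $1$-cocycle. It integrates to a group cocycle $D:G^*\to\wedge^2\cg^*$ on the simply connected dual group. Up to sign, $D$ is the right-trivialised Poisson bivector of $G^*$.

Now let $G$ be compact, with maximal torus $T$ and Iwasawa decomposition $\cg_\C=\cg\oplus\ca\oplus\cn$, where $\ca=i\ct$ and $\cn=\bigoplus_{\alpha>0}\cn_\alpha$. Fix an invariant complex bilinear form $(\ ,\ )$ that is negative definite on $\cg$, and use it to identify $\ca$ with $\ca^*$. After rescaling the standard Poisson bracket by a real constant, the pairing $\langle\ ,\ \rangle=\mathrm{Im}(\ ,\ )$ identifies $\cg^*$ with $\ca\oplus\cn$ and $G^*$ with $AN$. The symplectic leaves of $AN$ are the dressing orbits of $G$, so they are \emph{compact}. The logarithms of the characters of $AN$ are Hamiltonians for the conjugation action of $T$. See \cite{LW} for these facts.

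Put $\cm=\ct\oplus\cn_-$. This is another Lagrangian complement to $\cg^*$, and we regard elements of $\wedge^2\cg^*$ as alternating forms on $\cm$. For $w\in\cn_-$ let $w^*\in\cn$ be minus its conjugate with respect to $\cg$, and let $|w|^2=(w^*,w)$. For $g\in AN$ define
\[c(g)(u,u')=-\langle u_g,u'\rangle,\qquad u,u'\in\cm,\]
where $u_g\in\Ad_g\cg$ is congruent to $u$ modulo $\cg^*$. Then $r=c(1)$ lies in $\bigoplus_\alpha\wedge^2\cn_\alpha$, and $r(w,\cdot)=\langle w^*,\cdot\rangle$. On each $\cn_{-\alpha}$ it is the area form of $|\cdot|^2$.

\begin{lemma}\label{manin}
We have $D(g)=c(g)-r$, and $c(g)$ determines $g$. The cocycle $\extd'x=\extd x-[x,r]$ is given on $\cm$ by $\extd'x(u,u')=-\langle x,[u,u']\rangle$. Moreover, $c(g)(w,iw)>0$ for all nonzero $w\in\cn_-$.
\end{lemma}

\begin{proof}
The group $\wedge^2\cg^*$ acts simply transitively on the Lagrangian complements to $\cg^*$, compatibly with the action of $AN$. So the position $c(g)-r$ of $\Ad_g\cg$ relative to $\cg$ is a cocycle, and so is the position $c(g)-\Ad_gr$ of $\Ad_g\cm$ relative to $\cm$. Their derivatives are $-\langle x,[\ ,\ ]\rangle$, computed on $\cg$ and on $\cm$ respectively. The subspace $\Ad_g\cg$ determines $g\in AN$. Finally, write $w_g=w+H+y$ with $H\in\ca$ and $y\in\cn$. Then
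\[2c(g)(w,iw)=-2\,\mathrm{Re}(y,w)=(H,H)-(w_g,w_g)>0.\qedhere\]
\end{proof}

All of this applies equally to a connected closed subgroup of $G$ containing $T$. Its forms $c$, $D$, $\extd'x$ are obtained by restriction.

\section{Metaflat preconnections}

In this section $G$ is any connected Poisson-Lie group and $\circ$ is a pre-Lie structure on $\cg^*$. Make $V=\R\one\oplus\cg^*$ a $\cg^*$-module by
\[x\one=x,\qquad xy=x\circ y .\]
The map $g\mapsto g\one$ is a local diffeomorphism from $G^*$ to the affine space $\one+\cg^*$. It provides the \emph{affine coordinates} on $G^*$.

Define $\sigma(x\wedge y)(v)=xv\wedge yv$, and extend $\sigma$ linearly to $\wedge^2\cg^*$. For a homogeneous quadratic map $P:V\to\wedge^2V$, let $P(v,v')$ denote its derivative at $v$ in the direction $v'$. This is a symmetric bilinear map. The natural action of $\cg^*$ is $(x\cdot P)(v)=xP(v)-P(v,xv)$.

\begin{theorem}\label{quad}
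The following are equivalent:
\begin{enumerate}
\item $\circ$ is metaflat;
\item there is a homogeneous quadratic map $P:V\to\wedge^2\cg^*$ with $P(\one)=0$ and $x\cdot P=\sigma(\extd x)$ for all $x\in\cg^*$;
\item the Poisson bivector of $G^*$ is a polynomial of degree at most $2$ in the affine coordinates.
\end{enumerate}
In this case $P(g\one)=-\sigma(D(g))(g\one)$ for all $g\in G^*$.
\end{theorem}

\begin{proof}
Write $[\partial_i,\partial_j]=c^k_{ij}\partial_k$, so that $\extd x^k=-\frac12c^k_{ij}x^i\wedge x^j$. The equation in (2) polarises to
\begin{equation}\label{polar}
x^kP(y,z)-P(x^ky,z)-P(y,x^kz)=-c^k_{ij}\,x^iy\wedge x^jz,\qquad y,z\in V.
\end{equation}
Given $P(\one)=0$, the case $y=z=\one$ says that $P(\one,x)=-\extd x$. The case $y=\one$, $z\in\cg^*$ then says that
\[P(x^k,z)=\extd(x^k\circ z)-x^k(\extd z)+c^k_{ij}\,x^i\wedge(x^j\circ z).\]
On the other hand, expand $\extd\{f,z\}=\{\extd f,z\}+\{f,\extd z\}$ using (\ref{precon}) and the rule $\{f\alpha,\beta\}=f\{\alpha,\beta\}+\alpha\wedge\{f,\beta\}$. The second derivatives of $f$ combine into $c^k_{ij}\partial_kf$, and we obtain the same expression for $\{x^k,z\}$. So the first two cases of (\ref{polar}) have a unique solution, in which $P(y,z)=\{y,z\}$ for $y,z\in\cg^*$.

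For $y,z\in\cg^*$ we have
\[\{\{f,y\},z\}=(\partial_if)\{x^i\circ y,z\}+(\partial_j\partial_if)(x^i\circ y)\wedge(x^j\circ z).\]
Hence $\{f,\{y,z\}\}-\{\{f,y\},z\}-\{\{f,z\},y\}$ is $\partial_kf$ times the difference of the two sides of (\ref{polar}). This proves that (1) and (2) are equivalent.

The equation in (2) integrates to $g\cdot P-P=\sigma(D(g))$. Evaluating at $g\one$ gives the final formula, and hence (3). Conversely, if (3) holds, that formula defines a homogeneous quadratic map $P$, and the cocycle identity for $D$ gives $g\cdot P-P=\sigma(D(g))$.
\end{proof}

\section{Quantisation of calculi on compact simple groups}

From now on $G$ is as in Theorem~\ref{main}. Put $\K=\C((h))$ and $U=U_h[h^{-1}]$. Call a subspace $W\subset U$ \emph{admissible} if
\[1\in W=W^*,\qquad \Delta W\subset W\tens U,\qquad \dim_\K W\le n+1,\]
and the reduction of $W\cap U_h$ modulo $h$ contains $\cg_\C$. Then $W$ has a basis $1,X_1,\dots,X_n$, where the $X_j\in U_h$ have counit zero and reduce to a basis of $\cg_\C$.

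\begin{lemma}\label{adm}
An admissible $W$ defines a left-covariant first order $*$-calculus deforming $\Omega^1(G)$. If the span $W^2$ of products of two elements has dimension at most $\binom{n+2}2$, this calculus extends to a $*$-differential exterior algebra deforming $\Omega(G)$.
\end{lemma}

\begin{proof}
We have $\Delta X_j=1\tens X_j+X_k\tens f_{kj}$, where $f_{kj}\in U_h$ reduces to $\delta_{kj}$. The usual construction \cite[Chapter 14]{KS},
\[\extd a=(X_j\la a)\,\omega^j,\qquad \omega^ka=(f_{kj}\la a)\,\omega^j,\]
gives a left-covariant calculus with the classical limit. It is generated by differentials, since there are $a_j\in\C_h[G]$ of counit zero with $X_i(a_j)=\delta_{ij}$. It is a $*$-calculus because $W^*=W$.

Let $\mathcal T$ be the $\C[[h]]$-span of the $X_j$, and let $R\subset\mathcal T\tens\mathcal T$ consist of the tensors whose product lies in $W$. Over $\K$, the maximal prolongation of the calculus is a $*$-differential algebra. Its left-invariant forms have the relations $(X_iX_j)(a)\,\omega^i\omega^j=0$, for all $a$ annihilated by $W$ \cite[Section 1]{SS1}. In other words, they form the quadratic dual $\mathcal S^!\tens\K$ of $\mathcal S=T(\mathcal T)/(R)$.

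The ordered monomials in the $X_j$ are independent modulo $h$, by the Poincar\'e--Birkhoff--Witt theorem. By hypothesis, those of degree at most $2$ are therefore a basis of $W^2\cap U_h$. So $R$ has a basis reducing to the tensors $X_j\tens X_i-X_i\tens X_j$, $i<j$, and $\mathcal S/h\mathcal S$ is the symmetric algebra. By Nakayama's lemma, ordered monomials span each $\mathcal S_p$. Consequently the ordered monomials of degree at most $p$ are a basis of $W^p$. The map $\mathcal S_p\to W^p/W^{p-1}$ now shows that $\mathcal S_p$ is free.

We finish with the standard deformation argument for Koszul algebras \cite{PP}. In internal degree $p$ the cobar complex of $\mathcal S$ is a finite complex of finite free modules. Modulo $h$ it is exact except at its top end. So its top cohomology $\mathcal S^!_p$ is free of rank $\binom np$. Thus $\Lambda=\mathcal S^!$ is a lattice in the left-invariant forms and is generated by the $\omega^j$. The formulae above show that $\C_h[G]\tens\Lambda$ is closed under the product, $\extd$ and $*$, and that it reduces to $\Omega(G)$.
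\end{proof}

\subsection{First order calculi}
Recall \cite[Chapter 8]{KS} that the universal $R$-matrix has its first leg in the positive and its second leg in the negative Borel part of $U_h$. It satisfies $(\Delta\tens\id)\mathcal R=\mathcal R_{13}\mathcal R_{23}$. Its first order term is a Cartan term plus a sum of nonzero multiples of $e_\alpha\tens f_\alpha$, one for each $\alpha>0$.

\begin{theorem}\label{first}
An admissible subspace exists for every $G$.
\end{theorem}

\begin{proof}
Let $M$ be the $U_h$-module deforming the adjoint representation. Choose a covector $\varphi$ on $M$ of weight zero that reduces to $(H,\cdot)$ with $H\in\ca$ regular. For $v\in M$ put
\[X_v=\mathcal R^{(1)}\,\varphi(\mathcal R^{(2)}v),\]
and let $W_+$ be the span of these elements. By the formula for $(\Delta\tens\id)\mathcal R$, it is a right coideal. If $v$ has negative weight then $X_v=0$, and if $v$ has weight zero then $X_v=\varphi(v)1$. So $\dim W_+\le1+\dim_\C\cn$.

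If $v$ is a weight vector lifting $e_\alpha$, $\alpha>0$, then $X_v/h$ reduces to a nonzero multiple of $(H,[f_\alpha,e_\alpha])e_\alpha$. This is nonzero because $H$ is regular. Hence $W=W_++W_+^*+\sum_i\K K_i$ is admissible.
\end{proof}

\subsection{Exterior algebras in types $A$, $C$ and $D$}
In these types, deleting the last simple root $\alpha_\ell$ gives a Levi subalgebra $\cl\cong\mathfrak{gl}_\ell$ with abelian nilradical $\cu$. There is a faithful irreducible $\ell$-dimensional $\cl$-module $M$, of lowest weight $\nu$, such that
\[\begin{array}{lll}
A_\ell:& \cu=M,& \alpha_\ell=\nu;\\
C_\ell:& \cu=S^2M,& \alpha_\ell=2\epsilon_\ell,\quad \nu=\epsilon_\ell;\\
D_\ell:& \cu=\wedge^2M,& \alpha_\ell=\epsilon_{\ell-1}+\epsilon_\ell,\quad\nu=\epsilon_\ell .
\end{array}\]
Let $U_\cl\subset U$ be the quantised Levi subalgebra. The right adjoint action $x\ra u=S(u_{(1)})xu_{(2)}$ satisfies
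\begin{equation}\label{adj}
\begin{gathered}
\Delta(x\ra u)=(x_{(1)}\ra u_{(2)})\tens S(u_{(1)})x_{(2)}u_{(3)},\\
xu=u_{(1)}(x\ra u_{(2)}),\qquad (x\ra u)^*=x^*\ra S(u)^* .
\end{gathered}
\end{equation}
Put
\[W_+=E_\ell\ra U_\cl,\qquad W_0=K_{2\nu}\ra U_\cl,\qquad W_-=(K_\ell F_\ell)\ra U_\cl .\]
The spaces $W_\pm$ are of the kind used by Heckenberger and Kolb for irreducible flag manifolds \cite{HK}. The space $W_0$ comes from the standard bicovariant calculus on $GL_\ell$.

We need the following description of $W_0$ \cite{JL,BS}. Let $\mathcal R_\cl$ be the $R$-matrix of $U_\cl$. For a finite-dimensional module $M'$, let $\mathcal F(M')$ be the span of the elements $(\id\tens f)(\mathcal R_{\cl,21}\mathcal R_\cl)$, where $f$ runs over the matrix coefficients of $M'$. If $M'$ is irreducible with lowest weight $\lambda$, then $\mathcal F(M')=K_{2\lambda}\ra U_\cl$. Moreover $\mathcal F(M')\mathcal F(M'')=\mathcal F(M'\tens M'')$.

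\begin{theorem}\label{ACD}
In types $A,C,D$ the space $W=\K1+W_-+W_0+W_+$ is admissible, and $\dim W^2\le\binom{n+2}2$.
\end{theorem}

\begin{proof}
For $j<\ell$ we have $E_\ell\ra F_j=0$ and $(K_\ell F_\ell)\ra E_j=0$. By the Serre relations, $W_\pm$ are then irreducible $U_\cl$-modules deforming $\cu$ and its opposite. Also $\dim W_0\le\ell^2$. The first order term of $\mathcal R_{\cl,21}\mathcal R_\cl$ is a nondegenerate invariant tensor of $\cl$, and $M$ is faithful. So the reduction of $W\cap U_h$ contains $\cl$. By (\ref{adj}), $W_0$ and $\K1+W_\pm$ are right coideals and $W^*=W$. Hence $W$ is admissible.

We now count products.

(i) Since $W_0\subset U_\cl$ is a right coideal, (\ref{adj}) gives $W_\pm W_0\subset W_0W_\pm$.

(ii) We have $W_0^2=\mathcal F(M\tens M)$, of dimension at most $\binom{\ell+1}2^2+\binom\ell2^2=\binom{\ell^2+1}2$. By the table, $K_\ell^2=K_{2\alpha_\ell}$ lies in $W_0+W_0^2$.

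(iii) The module $W_+\tens W_-$ is generated by $E_\ell\tens K_\ell F_\ell$, the tensor product of a lowest and a highest weight vector. With $q_\ell=q^{(\alpha_\ell,\alpha_\ell)/2}$,
\[q_\ell^{2}E_\ell(K_\ell F_\ell)=(K_\ell F_\ell)E_\ell+\frac{K_\ell^2-1}{q_\ell-q_\ell^{-1}} .\]
Multiplication is a module map, so $W_+W_-\subset W_-W_++W_0^2+W$.

(iv) We claim that $\dim W_\pm^2\le\dim S^2\cu$. We may assume $\ell>1$. Let $\alpha_j$ be the neighbour of $\alpha_\ell$ in the Dynkin diagram, and put $E'=E_\ell\ra E_j=E_\ell E_j-q_\ell E_jE_\ell$. The Serre relation reads $E_\ell E'=q_\ell^{-1}E'E_\ell$. So the kernel of multiplication on $W_+\tens W_+$ contains a vector of weight $2\alpha_\ell+\alpha_j$. This weight occurs in just two irreducible components. One is generated by $E_\ell\tens E_\ell$ and is not in the kernel. The other deforms $\wedge^2\cu$, which is irreducible in all three types, and so it lies in the kernel. This proves the claim for $W_+$, and applying $*$ proves it for $W_-$.

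Thus $W^2$ is the sum of $W$, $W_-^2$, $W_0^2$, $W_+^2$, $W_0W_-$, $W_0W_+$ and $W_-W_+$. Their dimensions add up to at most $1+n+\binom{n+1}2=\binom{n+2}2$.
\end{proof}

With Lemma~\ref{adm}, these two theorems prove part (1) of Theorem~\ref{main} and the implication (c)$\Rightarrow$(a).

\begin{example}
For $SU_2$, Theorem~\ref{ACD} gives $W=\mathrm{span}\{1,K^2,E,KF\}$. This is the 3D calculus \cite{Wor}, up to conventions.
\end{example}

\begin{remark}
The spaces $W$ above can be defined over $\C(q^{1/m})$ for a suitable $m$. Since $\Lambda^{n+1}=0$, the dimension statements amount to finitely many rank conditions. So they also hold on $\C_q[G]$ for all but finitely many real $q>0$.
\end{remark}

\section{Weights of a metaflat pre-Lie structure}

Let $\circ$ be a metaflat pre-Lie structure on $\cg^*=\ca\oplus\cn$, and put $Q=P-\sigma(r)$. By Theorem~\ref{quad} and Lemma~\ref{manin},
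\begin{equation}\label{Q}
x\cdot Q=\sigma(\extd'x),\qquad Q(g\one)=-\sigma(c(g))(g\one).
\end{equation}
Since $\extd'$ vanishes on $\ca$, the map $Q$ is $A$-invariant. In this section and the next, `weight' refers to the action of $\ca$ on $V$. On $\cg^*\subset V$ this need not be the adjoint action.

\subsection{A splitting of $V$}
The map $x\mapsto xv$ is invertible for generic $v\in\one+\cg^*$. So (\ref{Q}) defines a rational map $c:\one+\cg^*\dashrightarrow\wedge^2\cg^*$ with $c(g\one)=c(g)$ and $c(tv)=\Ad_tc(v)$ for $t\in A$.

\begin{lemma}\label{diag}
The action of $\ca$ on $V$ is diagonalisable over $\R$.
\end{lemma}

\begin{proof}
The derivative of $c$ at $\one$ is $\extd$, which is injective because $\cg$ is semisimple. So the complexification of $c$ has finite generic fibres. If all roots are integral on $H\in\ca$, then the linear map $\exp(2\pi iH)$ of $V_\C$ preserves $c$, and therefore has finite order. Thus $H$ is diagonalisable with rational eigenvalues. Such elements span $\ca$.
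\end{proof}

\begin{proposition}\label{split}
The subspaces $\R\one\oplus\ca$ and $\cn$ of $V$ are stable under $\ca$.
\end{proposition}

\begin{proof}
\emph{Step 1: a cross-section.} This is Rosenlicht's construction for unipotent groups \cite{Ros}. Choose an ordered basis of weight vectors such that $\cn$ maps each of them into the span of the later ones. The \emph{leading index} of a vector is that of its first nonzero coordinate. The set $J$ of leading indices of vectors in $\cn v$ is the same for all $v\in N\one$, and it has $\dim_\R\cn$ elements. We can use $N$ to clear the coordinates in $J$ one at a time, in increasing order. This gives $v_*=g_0\one$, with $g_0\in N$, in the span $S$ of the remaining $\ell+1$ basis vectors.

Since $\R v_*+\ca v_*$ has dimension $\ell+1$, we have $v_*=v_0+\dots+v_\ell$, where the $v_k$ are a basis of $S$ with affinely independent weights $\mu_k$. As $V/\cg^*$ is trivial, we may take $\mu_0=0$. Let $L$ be the lattice with basis $\mu_1,\dots,\mu_\ell$.

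\emph{Step 2: passage to a subgroup.} The expression $c(tv_*)=\Ad_tc(g_0)$ is a rational function of the $t^{\mu_k}$. So every adjoint weight occurring in $c(g_0)$ lies in $L$. By the positivity in Lemma~\ref{manin}, $2\alpha\in L$ for every root $\alpha$. Each character of the root lattice that is trivial on its intersection with $L$ therefore takes values $\pm1$. Conjugation by a corresponding element of $T$ fixes $c(g_0)$, and hence fixes $g_0$. So $g_0\in N_0=\exp\cn_0$, where $\cn_0=\bigoplus_{\alpha\in L}\cn_\alpha$.

Let $V_0$ be the sum of the weight spaces with weights in $L$. We have shown that $\one\in V_0$. It follows that $V_0=\R\one\oplus\ca\oplus\cn_0$, and that the sum of the other weight spaces is $\bigoplus_{\alpha\notin L}\cn_\alpha$. It remains to split $V_0$.

Let $P_0$ be the $\wedge^2V_0$-component of $P$ on $\E=\one+\ca+\cn_0$. The group $AN_0$ is dual to the compact connected subgroup of $G$ that contains $T$ and whose roots are those in $L$. The map $g\mapsto g\one$ is injective by Lemma~\ref{manin}. It identifies $AN_0$ with an open set $\mathcal O\subset\E$, and its Poisson structure, up to sign, with $P_0$. Thus $P_0$ is Poisson and $\mathcal O$ is a union of compact symplectic leaves.

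\emph{Step 3: the torus acts linearly.} The action map $N_0\times(S\cap\E)\to\E$ is \'etale at $(1,v_*)$. It is injective where all coordinates on $S$ are nonzero, even over $\C$, because $\exp(y)v_*-v_*$ has its leading index in $J$ when $y\ne0$. So it is birational. Hence the coordinates along $v_1,\dots,v_\ell$ extend to $N_0$-invariant rational functions $\kappa_1,\dots,\kappa_\ell$ on $\E$. On $\mathcal O\cong AN_0$ these are the characters $\mu_k$.

A homomorphism $\varepsilon:L\to\{\pm1\}$ acts linearly on $V_0$ through the weights. It normalises $N_0$ and preserves $P_0$, since it preserves the components of both $Q$ and $\sigma(r)$ on $V_0$. The union $\mathcal O'$ of the sets $\varepsilon\mathcal O$ is the $N_0$-orbit of the part of $S\cap\E$ where no coordinate vanishes. So $\mathcal O'$ is open and dense in $\E$, and it is a union of compact leaves.

Let $f$ be an irreducible complex factor of the numerator or denominator of some $\kappa_k$. It is semi-invariant under $AN_0$, so up to a constant it is a monomial in the $\kappa_j$. In particular we may take $f$ real, and $f$ does not vanish on $\mathcal O'$. As $f$ is not a square, it changes sign on $\E$. So its real zeros are Zariski dense in $\{f=0\}$.

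No Hamiltonian vector field can be transverse to $\{f=0\}$ at a real point. Otherwise some trajectory starting in $\mathcal O'$ would reach $\{f=0\}$, whereas it must stay in its compact leaf. Hence $f$ divides $P_0(\extd f,\cdot)$. It follows that the Hamiltonian vector fields of the $\log\kappa_k$ are polynomial of degree at most $1$.

These vector fields generate the conjugation action of $T$ on $AN_0$. So this action extends to a linear action on $V_0$, which fixes $\one$, commutes with $A$, and is the adjoint action on $\ca\oplus\cn_0$. Its fixed space is $\R\one\oplus\ca$ and its nontrivial part is $\cn_0$. Both are therefore stable under $\ca$.
\end{proof}

\subsection{Coordinates and blocks}
We can now take $S=\R\one\oplus\ca$ and write $\one=v_0+\dots+v_\ell$, where $v_k$ has weight $2m_k$ and $m_0,\dots,m_\ell\in\ca^*$ are affinely independent. The order of the indices plays no further role. Weights $\lambda$ and roots $\alpha$ have unique \emph{coordinates}
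\[\lambda=\sum_k\lambda_km_k,\quad\sum_k\lambda_k=2;\qquad\qquad\alpha=\sum_k\alpha_km_k,\quad\sum_k\alpha_k=0.\]
Let $x_k$ be the coordinate along $v_k$, extended by zero on $\cn$. Regard $w\in\cn_-$ as a covector on $V$ vanishing on $S$. We say that $w$ has weight $\lambda$ if it vanishes on all the other weight spaces. Its \emph{support} is the set of $\alpha>0$ for which its component $w_\alpha\in\cn_{-\alpha}$ is nonzero.

A vector $y\in\cn_\alpha\subset V$ has the weight components $yv_i$, of weights $\alpha+2m_i$. So \emph{if $w$ has weight $\lambda$, each root in its support has the form $\lambda-2m_i$}. The vector $w^*=r(w,\cdot)$ then has only weights of the form $\lambda'=\lambda-2m_i+2m_j$. On the other hand, $r=-Q(\one)$ has only weights $2m_a+2m_b$, because $Q$ is quadratic and $A$-invariant. So $\lambda+\lambda'=2m_a+2m_b$. Therefore every weight of $\cn$ has the form
\begin{equation}\label{form}
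\lambda=m_a+m_b+m_i-m_j .
\end{equation}
In particular, all coordinates of weights and roots are integers.

The \emph{odd set} of a weight or root is the set of positions of its odd coordinates. It has $0$, $2$ or $4$ elements. A \emph{block} $C$ is the set of all positive roots with a given odd set. The space $\cn_C=\bigoplus_{\alpha\in C}\cn_\alpha$ is the sum of the weight spaces of $\cn$ with that odd set. Let $C_0$ be the block with empty odd set; it may be empty. Define the \emph{norm} $\|\alpha\|=\frac12\sum_k|\alpha_k|$. Sums over weights are taken with multiplicity.

\begin{lemma}\label{ineq}
For each block $C$ and each $k$, the weights $\lambda$ of $\cn_C$ satisfy
\[\sum_\lambda\lambda_k\ge2\sum_{\alpha\in C}\max(\alpha_k,0).\]
Consequently $\sum_{\alpha\in C}\|\alpha\|\le2|C|$, with equality only if equality holds above for every $k$.
\end{lemma}

\begin{proof}
Let $I\subset C$, and choose $0\ne y_\alpha\in\cn_\alpha$. For $v\in S$ consider the component in $\wedge^{2|C|}\cn_C$ of
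\[Q(v)^{\wedge(|C|-|I|)}\wedge\bigwedge_{\alpha\in I}\big(y_\alpha v\wedge(iy_\alpha)v\big).\]
It is a homogeneous polynomial of degree $2|C|$ in $v$, and it is nonzero at $\one$ since $Q(\one)=-r$. By $A$-equivariance, $\sum\lambda-2\sum_{\alpha\in I}\alpha$ is a sum of $2|C|$ of the weights $2m_j$. So its coordinates are nonnegative. Take $I=\{\alpha\in C:\alpha_k>0\}$. For the last assertion, sum over $k$.
\end{proof}

In particular, in a block whose odd set has $0$ or $4$ elements, every root has norm exactly $2$.

Fix a block $C\ne C_0$, and define
\[\Theta_k=2+\sum_\lambda\lambda_k-\sum_{\alpha\in C_0\cup C}\alpha_k,\]
where $\lambda$ runs over the weights of $\cn_{C_0}\oplus\cn_C$. By Lemma~\ref{ineq},
\begin{equation}\label{theta}
\Theta_k\ge2+\sum_{\alpha\in C_0\cup C}|\alpha_k|,\quad\text{with equality if }\sum_{\alpha\in C}\|\alpha\|=2|C|.
\end{equation}

We shall use two identities. First, let $y\in\cn$ and $w\in\cn_-$. Evaluate $y\cdot Q=\sigma(\extd'y)$ at $\one$ and pair with $(x_j,w)$. Since $x_j$ vanishes on $\cn$ and restricts to $2m_j$ on $\ca$, we get
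\begin{equation}\label{jet}
x_j(y\circ w^*)-Q(\one,y)(x_j,w)=2\sum_\alpha(m_j,\alpha)\,\mathrm{Re}(y_\alpha,w_\alpha).
\end{equation}
Second, for $y\in\cn_\alpha$ and $y'\in\cn_\beta$ we have $[y,y']v_i\in\cn$, so that $x_j(yy'v_i)=x_j(y'yv_i)$. Hence
\begin{equation}\label{hess}
x_j(yy'v_i)\ne0\ \Longrightarrow\ \alpha+\beta=2m_j-2m_i,\quad yv_i\ne0,\quad y'v_i\ne0 .
\end{equation}

Let $Y_k$ be the span of the covectors on $\cn_C$ whose weight $\lambda$ has $\lambda_k=-1$. It is isotropic for $r$, because the weights of $r$ have nonnegative coordinates. For $w\in\cn_-$ put $\tau(w)=\sum_\alpha|w_\alpha|^2\alpha$.

\begin{lemma}\label{key}
Let $0\ne w\in Y_k$ and $p_j=(m_j,\tau(w))$.
\begin{enumerate}
\item $\sum_j\Theta_jp_j=0$, and $p_j\ne0$ for some $j\ne k$.
\item If $j\ne k$ and $p_j\ne0$, then the support of $w$ contains roots $\alpha,\beta$, possibly equal, such that $\alpha+\beta=2m_j-2m_k$ and both $\alpha+2m_k$ and $\beta+2m_k$ are weights of $\cn_C$.
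\end{enumerate}
\end{lemma}

\begin{proof}
(1) The set $C_0\cup C$ is the positive system of a compact connected subgroup $G_C\supset T$. The subspace $V'=S\oplus\cn_{C_0}\oplus\cn_C$ and its weight complement are both stable under $\ca\oplus\cn_{C_0}\oplus\cn_C$. So the $\wedge^2V'$-component of $Q|_{V'}$ satisfies (\ref{Q}) for $G_C$. The divergence of this quadratic bivector field is a linear vector field, that is, an element $Z\in\mathrm{End}\,V'$.

The divergence of $\sigma(x\wedge y)$ is $\tr(x)y-\tr(y)x-[x,y]$, with traces taken on $V'$. Now $\extd'$ vanishes on $\ca$, so $Z$ commutes with $\ca$. If $\alpha$ is a simple root of $G_C$ and $y\in\cn_\alpha$, then $\extd'y=\alpha\wedge iy$ for $G_C$. Hence
\[[y,Z]=\big(\tr(\alpha)-(\alpha,\alpha)\big)\,iy=(\Theta,\alpha)\,iy,\qquad\Theta=\sum_j\Theta_jm_j .\]
Here we used that the sum of the positive roots pairs with a simple root $\alpha$ to give $(\alpha,\alpha)$. Both sides are derivations in $y$, so the formula holds for all $\alpha\in C_0\cup C$.

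Moreover $Z\one=0$. Indeed the component of $\sigma(r)$ is divergence free. The component of $P$ has derivative $-\extd$ at $\one$, so its divergence there is, up to sign, the trace of the adjoint representation of $G_C$, which vanishes.

Thus $Z$ acts on $\cn_\alpha\subset V'$ as $-i(\Theta,\alpha)$, and it preserves weight spaces. Its transpose therefore preserves the isotropic space $Y_k$, and so
\[0=-r(w,Z^{t}w)=(\Theta,\tau(w))=\sum_j\Theta_jp_j .\]
All $\Theta_j$ are positive. The $p_j$ do not all vanish, since $\tau(w)\ne0$. This proves (1).

(2) Put $y=w^*$. The weights $\lambda'$ of the vector $y=r(w,\cdot)$ have $\lambda'_k\ge1$, whereas the roots in the support of $w$ have $\alpha_k\le-1$. So
\[y=y\one=\sum_{\beta_k=-1}y_\beta v_k .\]
For $j\ne k$, the term $Q(\one,y)(x_j,w)$ vanishes, as one sees by comparing $k$-th coordinates of weights. So (\ref{jet}) gives $2p_j=\sum x_j(y_\alpha y_\beta v_k)$. Now apply (\ref{hess}).
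\end{proof}

Call a positive root \emph{regular} if it has the form $m_k+m_l-2m_i$, where repeated indices are allowed. A regular root has norm at most $2$ and at most three nonzero coordinates.

\begin{proposition}\label{blocks}
The odd set of a nonempty block $C$ has at most two elements, and one of the following holds.
\begin{enumerate}
\item[(i)] All weights of $\cn_C$ have nonnegative coordinates, and all roots in $C$ are regular.
\item[(ii)] The odd set is $\{a,b\}$, and $C$ contains $\alpha_\circ=m_b-m_a$ and exactly one irregular root
\[\gamma=\alpha_\circ+2m_z-2m_i,\qquad z\ne a,i .\]
The numbers $p_j=(m_j,\alpha_\circ+\gamma)$ are nonzero exactly for $j=a,b$, and $\Theta_ap_a+\Theta_bp_b=0$.
\end{enumerate}
\end{proposition}

\begin{proof}
If no weight of $\cn_C$ has a negative coordinate, then (i) holds. By (\ref{form}), this covers $C_0$.

\emph{Four odd coordinates.} Suppose that the odd set $O$ has four elements. The roots in $C$ have coordinates $1,1,-1,-1$ in some order. By (\ref{form}), $\cn_C^*=\bigoplus_{k\in O}Y_k$. View each root as the edge joining its two negative positions. Disjoint edges would be opposite roots, so any two edges meet.

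The space $Y_k$ is isotropic and is supported on the edges at $k$. So its dimension is at most the degree of $k$, and counting dimensions forces equality. By Lemma~\ref{key}, no nonzero element of $Y_k$ is supported on a single root. Hence no vertex has degree one, and $C$ is a triangle.

Let $\alpha,\beta$ be the edges at a vertex $k$ of the triangle. Then $Y_k$ is the graph of an area-reversing real linear isomorphism $\cn_{-\alpha}\to\cn_{-\beta}$. For $w\in Y_k$, Lemma~\ref{key}(2) shows that $p_j\ne0$ only if $\alpha_j=\beta_j$. So $(\alpha-\beta,\tau(w))=0$. This fixes the ratio $|w_\alpha|:|w_\beta|$, so the isomorphism is an orientation-reversing isometry. The composite of the three isometries around the triangle is then a reflection. An eigenvector with eigenvalue $-1$ gives a linear dependence between the three spaces $Y_k$, which is a contradiction.

\emph{Two odd coordinates.} Let the odd set be $\{a,b\}$, and suppose that $Y_a\ne0$. By (\ref{form}), a weight with $\lambda_a=-1$ has the form $m_b-m_a+2m_z$ with $z\ne a$. Apply Lemma~\ref{key} to a covector of this weight. It gives roots $\lambda-2m_i$ and $\lambda-2m_{i'}$ with $m_i+m_{i'}+m_j=m_b+2m_z$. So $z\in\{i,i'\}$, and $\alpha_\circ\in C$. By symmetry, $Y_b\ne0$ would give $-\alpha_\circ\in C$. Hence $Y_b=0$, and the only possible weight with $\lambda_a\ne-1$ is $m_a+m_b$.

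Now take any nonzero $w\in Y_a$. In Lemma~\ref{key}(2), both $\alpha+2m_a$ and $\beta+2m_a$ must equal $m_a+m_b$. So $\alpha=\beta=\alpha_\circ$ and $j=b$. Therefore $w_{\alpha_\circ}\ne0$, the numbers $p_j$ are nonzero exactly for $j=a,b$, and $\Theta_ap_a+\Theta_bp_b=0$. In particular $\dim Y_a\le2$.

Covectors of weight $m_a+m_b$ are supported on regular roots. So $Y_a$ projects onto the sum of the $\cn_{-\gamma}$ with $\gamma\in C$ irregular, and there is at most one such $\gamma$. The only regular root that can occur in the support of $Y_a$ is $\alpha_\circ$.

If $\gamma$ exists, it has the stated form, and $Y_a$ is the graph of an area-reversing isomorphism $\cn_{-\alpha_\circ}\to\cn_{-\gamma}$. The conditions on the $p_j$ confine $\tau(w)$ to a line. So the isomorphism is an isometry, and $\tau(w)$ is a multiple of $\alpha_\circ+\gamma$. This is (ii).

Suppose finally that there is no irregular root. Then $Y_a$ is a line in $\cn_{-\alpha_\circ}$, and $(m_a,\alpha_\circ)\ne0$. Let $y$ span the corresponding weight space of $\cn_C$, so that $y_{\alpha_\circ}\ne0$. Use (\ref{jet}) with $j=a$ and with any covector $w$ on $\cn_C$ that vanishes on $y$. Such a $w$ has weight $m_a+m_b$, so the term $Q(\one,y)(x_a,w)$ vanishes by comparing $a$-th coordinates. The term $x_a(y\circ w^*)$ vanishes too. Otherwise (\ref{hess}) would give two weights of $\cn_C$ with sum $2m_a+2m_i$, $i\ne a$. Both would equal $m_a+m_b$, so $i=b$ and $-\alpha_\circ\in C$.

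It follows that $\sum_\alpha i(m_a,\alpha)y_\alpha$ is a real multiple of $y$. This forces $(m_a,\alpha_\circ)=0$, a contradiction.
\end{proof}

\section{Non-existence in types $B$, $E$, $F$ and $G$}

In case (ii) of Proposition~\ref{blocks}, $\alpha_\circ$ is the only root of norm $1$ in its block. The root $\gamma$ has norm $2$ or $3$, and $\gamma-\alpha_\circ$ has norm $2$. Every root $\beta$ satisfies
\[(\beta,\alpha_\circ+\gamma)=\beta_ap_a+\beta_bp_b,\qquad p_ap_b<0 .\]
We record two consequences.
\begin{enumerate}
\item[(I)] If exactly one of $\beta_a,\beta_b$ is nonzero, then $\beta$ is not orthogonal to $\alpha_\circ+\gamma$.
\item[(II)] If $\gamma$ has norm $2$ and is orthogonal to $\alpha_\circ$, then it is strictly shorter than $\alpha_\circ$. Indeed $\gamma=2m_z-m_a-m_b$, so $(\gamma,\gamma)=|p_a+p_b|<|p_b-p_a|=(\alpha_\circ,\alpha_\circ)$.
\end{enumerate}

The next theorem gives (b)$\Rightarrow$(c), and so completes the proof of Theorem~\ref{main}.

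\begin{theorem}\label{nogo}
If $G$ has type $G_2,F_4,E_6,E_7,E_8$, or $B_\ell$ with $\ell\ge3$, then $\cg^*$ has no metaflat pre-Lie structure.
\end{theorem}

\begin{proof}
Suppose that there is one, and use the coordinates of Section 5.

\emph{Types $F_4$ and $E$.} An irregular root has at most four nonzero coordinates, and it shares its block with a root that has two. So the total number of nonzero coordinates of positive roots is at most $3\dim_\C\cn$. On the other hand, each of the $\ell+1$ coordinates is a nonzero linear functional. The roots on which it vanishes form a proper Levi subsystem. This gives the following bounds.
\[\begin{array}{l|cccc}
&F_4&E_6&E_7&E_8\\\hline
\text{positive roots}&24&36&63&120\\
\text{most in a proper Levi subsystem}&9&20&36&63\\
\text{lower bound for the total}&75&112&216&513\\
\text{upper bound for the total}&72&108&189&360
\end{array}\]
Each column is a contradiction.

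\emph{Type $G_2$.} The three coordinates are pairwise independent coweights with sum zero. By Lemma~\ref{ineq}, $\sum_k\sum_{\alpha>0}|\alpha_k|\le24$. The inner sum is $6$ for the coroot of a long root, and at least $10$ for any other nonzero coweight. So two of the coordinates are coroots of long roots.

If they make an angle of $120^\circ$, the long roots are the permutations of $\pm(2,-1,-1)$ and the short roots are the permutations of $(1,-1,0)$. One positive long root is the sum of the other two, so the three cannot all be regular. An irregular one contradicts (II).

If they make an angle of $60^\circ$, the long roots are $\pm(2,1,-3)$, $\pm(1,2,-3)$ and $\pm(1,-1,0)$. One of $\pm(1,2,-3)$ is an irregular positive root $\gamma$. Then $\alpha_\circ+\gamma=\pm2(1,1,-2)$ is orthogonal to $(1,-1,0)$, contrary to (I).

\emph{Type $B_\ell$: the short roots.} We first show that every short root has norm $1$. Call a root of norm $1$ an \emph{edge}, and identify it up to sign with the pair of positions of its nonzero coordinates. If $\xi,\phi$ are orthogonal short roots, then $\xi\pm\phi$ are roots with the same odd set. So Proposition~\ref{blocks} gives
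\[\sum_k\max(|\xi_k|,|\phi_k|)=\|\xi+\phi\|+\|\xi-\phi\|\le5 .\]
Thus short roots have norm at most $2$. Up to sign, their nonzero coordinates are $(1,-1)$, $(2,-2)$ or $(1,1,-2)$. Any two short edges meet, since no root has four odd coordinates.

Suppose that $\xi$ and $\phi$ both have norm $2$. They cannot have an entry $\pm2$ in the same position, since $\xi+\phi$ or $\xi-\phi$ would then have norm at least $4$. The inequality therefore forces both to have the shape $(1,1,-2)$ on the same three positions. Then $\xi+\phi$ or $\xi-\phi$ is three times a vector of norm $1$, which is impossible by Proposition~\ref{blocks}. So, up to sign, at most one short root $\phi$ is not an edge. Assume that there is one. There are then at least two short edges.

Suppose that $\phi$ has the shape $(2,-2)$. A short edge $\xi$ shares exactly one position with $\phi$, so some positive root $\gamma=\pm\xi\pm\phi$ has norm $3$. Its block has $\alpha_\circ=\pm\xi$. Any other short edge is orthogonal to $\alpha_\circ+\gamma$ and meets $\xi$ in exactly one position. This contradicts (I).

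So we may write $\phi=m_1+m_2-2m_3$. Every short edge meets $\{1,2\}$, again because no root has four odd coordinates. If $\xi=m_3-m_2$ were a short root, then one of $\pm(\xi-\phi)$ would be an irregular root $\gamma$, with $\alpha_\circ+\gamma=\pm2\phi$. Since $\xi$ is orthogonal to $\phi$, this contradicts (I). By symmetry, no short edge contains the position $3$.

After relabelling there is therefore a short edge $\xi=m_4-m_2$. It gives an irregular root
\[\gamma=\pm(\xi-\phi),\qquad\text{with}\quad\alpha_\circ=\pm(m_4-m_1).\]
As $\gamma-\alpha_\circ$ has zero coordinates in positions $1$ and $4$, it is orthogonal to $\alpha_\circ+\gamma$. So $\alpha_\circ$ is long. Its third coordinate is zero, so it is a sum or difference of two short edges $\{4,j\}$ and $\{1,j\}$. The second of these meets $\xi$, so $j=2$. Thus $\xi'=m_1-m_2$ is a short root, and
\[\alpha_\circ+\gamma=\pm(2\xi-\xi'-\phi).\]
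Pairing with $\xi$ and with $\xi'$ gives $p_4=-2p_1$. Hence $\Theta_1=2\Theta_4$.

Any further short root is an edge joining $2$ to a new position. So, up to signs, the block $C$ of $\gamma$ consists of $\xi\pm\xi'$ and $\xi\pm\phi$, and $C_0$ consists of $\xi'\pm\phi$. The norms in $C$ are $1,2,2,3$, so equality holds in (\ref{theta}). It gives $\Theta_1=8$ and $\Theta_4=6$, a contradiction.

Thus all short roots are edges. They are linearly independent and meet pairwise, so they have a common position. Relabel so that the positive short roots are $\epsilon_s=\pm(m_s-m_0)$, $1\le s\le\ell$, and the positive long roots are $\epsilon_s\pm\epsilon_t$, $s<t$. By (II), $m_s+m_t-2m_0$ is a positive root. So $\epsilon_s=m_s-m_0$ for $s<\ell$, and all positive roots are regular.

\emph{Type $B_\ell$: conclusion.} By Proposition~\ref{blocks}, no weight of $V$ has a negative coordinate. Hence $\cn_\alpha$ acts injectively on $v_i$ if $\alpha_i<0$, and it kills all the other $v_j$. Since $C_0$ is empty, the weight space of $2m_k$ is the line through $v_k$. We now complexify. The complexification of the real Lie algebra $\cn$ is the sum of two commuting copies of $\cn$. Denote their root vectors by $e_\alpha$ and $\bar e_\alpha$, and write $e_s=e_{\epsilon_s}$ and $\bar e_s=\bar e_{\epsilon_s}$.

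Suppose that $\epsilon_\ell=m_0-m_\ell$, and put $X=e_{\epsilon_1-\epsilon_\ell}$. Then $Xv_\ell=0$, and $Xe_\ell v_\ell=0$ because its weight has a negative coordinate. But $[e_\ell,[e_\ell,X]]$ is a root vector for $\epsilon_1+\epsilon_\ell=m_1-m_\ell$, so it does not kill $v_\ell$. Hence $e_\ell^2v_\ell$ is a nonzero multiple of $v_0$. This is impossible, since $\bar e_1$ commutes with $e_\ell$ and kills $v_\ell$ but not $v_0$.

So $\epsilon_s=m_s-m_0$ for all $s$. For $t>1$ the vector $e_t^2v_0$ is a multiple of $v_t$. The operator $\bar e_{\epsilon_1-\epsilon_t}$ commutes with $e_t$ and kills $v_0$ but not $v_t$. So $e_t^2v_0=0$. Applying $e_{\epsilon_1-\epsilon_t}$ gives $(e_1e_t+e_te_1)v_0=0$. Since $[e_1,e_t]v_0\ne0$, the vector $u=e_1v_0$ satisfies $e_tu\ne0$.

Finally, let $y=e_{\epsilon_2+\epsilon_3}$. Then $yu=0$, since its weight $m_1+m_2+m_3-m_0$ has a negative coordinate. So (\ref{Q}) gives
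\[y\,Q(u)=\sigma(\extd'y)(u).\]
Compare the components in $V_{m_1+m_2}\wedge V_{m_1+m_3}$. On the right we get a nonzero multiple of $e_2u\wedge e_3u$, because the $\cn_{\epsilon_2}\wedge\cn_{\epsilon_3}$ component of $\extd'y$ is a nonzero multiple of $e_2\wedge e_3$. On the left we get zero, because neither $m_1-m_3+2m_0$ nor $m_1-m_2+2m_0$ is a weight of $V$. This contradiction completes the proof.
\end{proof}

\begin{remark}
The metacurvature involves only forms of degree at most $2$. So for the groups in Theorem~\ref{nogo}, no left-covariant $*$-calculus deforming $\Omega^1(G)$, those of Theorem~\ref{first} included, extends to a deformation of the $2$-forms. The compact real form enters through the positivity in Lemma~\ref{manin} and the compactness of the symplectic leaves. We do not know whether the list of types changes when the $*$-structure is dropped.
\end{remark}

\end{document}
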